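\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{notation}{\sc Notation}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\Fk}{\mathcal{F}_{\kappa}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Skyrmions of every degree on closed shells]{Magnetic skyrmions of every degree on closed shells\\ and their distribution by curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

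\begin{abstract}
We prove that the reduced micromagnetic energy of a closed thin shell, with any nonzero normal anisotropy, attains its minimum in every homotopy class. The only exception is the round sphere with easy-normal anisotropy. For easy-normal shells of arbitrary shape we then find the sharp asymptotics of the minimal energy, and the distribution of the topological charge, when the degree or the anisotropy is large. At large degree the magnetization reverses where the Gauss curvature changes sign, and the charge density is proportional to $\big||k_1|-|k_2|\big|$, where $k_1,k_2$ are the principal curvatures.

\vspace{6pt}
\noindent\textbf{Keywords.} Magnetic skyrmions, curved thin films, harmonic maps with potential, rational approximation
\end{abstract}

\maketitle

\section{Introduction}

In two dimensions, topology alone does not protect a magnetic texture. The exchange energy is scale invariant, so a unit of topological charge can shrink to a point and disappear. In flat films this collapse is usually prevented by the Dzyaloshinskii--Moriya interaction. A central prediction of curvilinear magnetism is that the curvature of the film can play the same role \cite{GKS,Kr}. We ask which topological states a given shell supports, how much energy they have, and where their charge is located.

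Let $S\subset\RR^3$ be a smooth, closed, connected surface of genus $\gen$, with outer normal $n$. The reduced energy of a thin shell around $S$ is \cite{Ca,DF,Kr}
\begin{equation}\label{eq:F}
\Fk(u)=\int_S|\nabla u|^2+\kappa\int_S(u\cdot n)^2,\qquad u\in H^1(S,\St),
\end{equation}
where $\kappa\in\RR$ is the effective anisotropy. The homotopy classes are labelled by the degree, or skyrmion number,
\[
\deg u=\frac1{4\pi}\int_SJ(u),\qquad J(u):=u\cdot(\partial_1u\times\partial_2u).
\]
In particular $\deg(\pm n)=\pm(1-\gen)$.

Rigorous results on the topological states of \eqref{eq:F} have centred on the round sphere. Di Fratta, Slastikov and Zarnescu \cite{DSZ} deduced from a sharp Poincar\'e inequality that, on the unit sphere, $\pm n$ are the ground states for $\kappa\leqslant-4$. They pointed to the skyrmion number as the source of the robustness of these states. Kravchuk et al.\ \cite{Kr} predicted curvature-stabilized skyrmions of degree zero for $\kappa<0$. Melcher and Sakellaris \cite{MS} proved their existence, and saddle points were constructed in \cite{GMM}. On other surfaces, formal and numerical studies indicate that skyrmions are driven by the gradient of the mean curvature \cite{KKSK,YKK}.

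In flat chiral films the single skyrmion is well understood \cite{Me,BMS,DMSS}, but much less is known in higher degree. The minimal energies have been computed for a special potential \cite{IMRS}. Muratov, Simon and Slastikov \cite{MSS} obtained minimizers in bounded domains, for degrees bounded in terms of the parameters. They showed that the energy concentrates at points for strong anisotropy, and left the location of these points open.

\vskip0.2cm
\noindent{\bf Main results.} Our first result settles the existence problem for every surface, every degree and every $\kappa\neq0$.

\begin{theorem}[Minimizers in every homotopy class]\label{thm:1}
Let $\kappa\neq0$ and $d\in\ZZ$. The infimum of $\Fk$ over the maps of degree $d$ fails to be attained \textbf{if and only if} $S$ is a round sphere, $\kappa<0$ and $|d|\geqslant2$. In all other cases the minimizers are smooth, and minimizing sequences are precompact in $H^1$.
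\end{theorem}

Next we describe these minimizers in the easy-normal case $\kappa=-\lambda<0$. Adding the constant $\lambda|S|$ to the energy, we set
\[
E_\lambda(d):=\inf\Big\{\int_S|\nabla u|^2+\lambda\int_S|u\times n|^2:\ \deg u=d\Big\}.
\]
The symmetry $u\mapsto-u$ gives $E_\lambda(-d)=E_\lambda(d)$. Let $k_1,k_2$ be the eigenvalues of $dn$, let $K=k_1k_2$ and $H=k_1+k_2$, and put
\[
a_+:=|k_1-k_2|,\qquad a_-:=|k_1+k_2|,\qquad a:=\min(a_+,a_-)=\big||k_1|-|k_2|\big|.
\]
Note that $a_-^2-a_+^2=4K$. If $a\equiv0$, then $S$ is a round sphere. Indeed, a component of the nonempty open set $\{K>0\}$ is then umbilic, so it has constant curvature and is also closed.

The following limits are taken along arbitrary sequences of pairs $(d,\lambda)$.

\begin{theorem}[Large degree]\label{thm:2}
Assume that $S$ is not a round sphere. Let $d\to+\infty$ and $\frac{\lambda\log d}{4\pi d}\to\Lambda\in[0,\infty)$. Let $\tau\in[0,\max a)$ be the unique solution of $\tau=\Lambda\int_S(a-\tau)_+$.
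\begin{itemize}
\item If $\Lambda=0$, in particular if $\lambda$ is fixed, then
\begin{equation}\label{eq:law}
E_\lambda(d)=8\pi d+(1+o(1))\,\frac{\lambda\log d}{4\pi d}\Big(\int_S\big||k_1|-|k_2|\big|\Big)^2 .
\end{equation}
\item If $\Lambda>0$, then $E_\lambda(d)=8\pi d+\int_Sa\min(a,\tau)+o(1)$.
\end{itemize}
In both cases the minimizers satisfy
\[
u\to\sign(K)\,n\quad\text{in }L^2(\{K\neq0\}),\qquad
\frac{J(u)}{4\pi d}\wto\frac{(a-\tau)_+}{\int_S(a-\tau)_+}\quad\text{as measures}.
\]
\end{theorem}

For $\sigma\in BV(S,\{\pm1\})$, let $\Gamma_\sigma$ be the jump set of $\sigma$ and let $\Per(\sigma)$ be its length.

\begin{theorem}[Degree comparable to the anisotropy]\label{thm:3}
Assume that $S$ is not a round sphere. Let $d\to+\infty$ and $d/\lambda\to\beta\in(0,\infty)$. Then
\[
E_\lambda(d)-8\pi d\to\min_\sigma\mathcal G_\beta(\sigma),\qquad
\mathcal G_\beta(\sigma):=\int_S(k_1^2+k_2^2-2\sigma K)+\frac{\Per(\sigma)^2}{\pi\beta}.
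\]
Up to a subsequence, minimizers converge in $L^2$ to $\sigma n$, where $\sigma$ minimizes $\mathcal G_\beta$. If $\sigma$ is not constant, then $J(u)/4\pi d$ converges to the normalized length measure on $\Gamma_\sigma$.
\end{theorem}

\begin{theorem}[Fixed degree]\label{thm:4}
Fix $d\in\ZZ$ with $N:=\big||d|-|1-\gen|\big|\geqslant1$. Let $\Sigma$ be the set of signs $\sigma$ such that $|\sigma(1-\gen)+N|=|d|$, and let $a_*:=\max_{\sigma\in\Sigma}\max_Sa_\sigma$. Then, as $\lambda\to\infty$,
\begin{equation}\label{eq:fixed}
E_\lambda(d)=\int_S(k_1^2+k_2^2)+8\pi N-\frac1\lambda\int_S|\nabla H|^2-\frac{4\pi Na_*^2+o(1)}{\lambda\log\lambda}.
\end{equation}
Up to the symmetry $u\mapsto-u$ and a subsequence, minimizers satisfy $u\wto\sigma n$ in $H^1$ and $J(u)\wto\sigma K+4\pi N\nu$. Here $\sigma\in\Sigma$, and $\nu$ is a probability measure carried by $\{a_\sigma=a_*\}$.
\end{theorem}

\begin{remark}
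Theorem~\ref{thm:1} is false for $\kappa=0$: if $\gen\geqslant1$, the Dirichlet energy has no minimizer of degree one (cf.\ \cite{EW}). An arbitrarily weak normal anisotropy, of either sign, removes this obstruction.
\end{remark}

\begin{remark}
Let $\gen=0$. By Theorem~\ref{thm:4}, the skyrmion of degree zero concentrates at the maxima of $|H|$, in line with \cite{KKSK,YKK}. On the unit sphere we get $E_\lambda(0)=16\pi-(16\pi+o(1))/(\lambda\log\lambda)$, which sharpens the bound $E_\lambda(0)<16\pi$ of \cite{MS}. For $|d|\geqslant2$ the charge concentrates instead at the maxima of $|k_1-k_2|$.
\end{remark}

\begin{remark}
The function $d\mapsto E_\lambda(d)-8\pi d$ is nonincreasing (Lemma~\ref{lem:insert}). Hence Theorems~\ref{thm:2} and~\ref{thm:3} also give its limit in the remaining regimes. The limit is $\min_\pm\int_Sa_\pm^2$ if $1\ll d\ll\lambda$, and $\int_Sa^2$ if $\lambda\ll d\ll\lambda\log\lambda$. We do not study the microscopic arrangement of the skyrmions, or the asymptotics for $\kappa>0$.
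\end{remark}

In Section~\ref{sec:setup} we write the energy in a stereographic coordinate centred at the normal. Section~\ref{sec:exist} proves Theorem~\ref{thm:1} by the bubble insertion method of Brezis and Coron \cite{BC}, which is also used in \cite{Ku,Me,MS,MSS}. The main work is in the next two sections. Section~\ref{sec:lower} contains a lower bound that is sharp for any number of skyrmions; unlike the degree one analysis of \cite{BMS}, it uses no rigidity estimate. Section~\ref{sec:upper} constructs the matching holomorphic maps. Theorems~\ref{thm:2}--\ref{thm:4} are proved in Sections~\ref{sec:large} and~\ref{sec:fixed}. The free boundary $\{a=\tau\}$ in Theorem~\ref{thm:2} is analogous to the one found by Sandier and Serfaty \cite{SS} for superconducting vortices.

\section{Notation and setup. Representation of the energy}\label{sec:setup}

\begin{notation}
Integrals without a domain are over $S$. Derivatives $\partial_1,\partial_2$ are taken along a local positive orthonormal frame $(e_1,e_2)$. We identify the signs $\pm$ with $\pm1$. The distance between two points of $\St$ is that of $\RR^3$. Constants $C$ do not depend on $d$ or $\lambda$ when these vary.
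\end{notation}

We set
\[
b(u):=|\partial_1u+u\times\partial_2u|,\qquad B(u):=\int b(u)^2,\qquad P(u):=\int|u\times n|^2 .
\]
Thus $b(u)\equiv0$ exactly when $u$ is holomorphic, and $b(\pm n)=a_\pm$. The Belavin--Polyakov identity $|\nabla u|^2=2J+b^2$ \cite{BP} gives
\begin{equation}\label{eq:e}
e_\lambda(d):=E_\lambda(d)-8\pi d=\inf\{B(u)+\lambda P(u):\ \deg u=d\}.
\end{equation}
The field $\partial_1u+u\times\partial_2u$ converges weakly in $L^2$ when $u$ converges weakly in $H^1$. So $B$ is weakly lower semicontinuous.

If $\alpha_1\geqslant|\alpha_2|$ are the signed singular values of $du$, then $J=\alpha_1\alpha_2$ and $b=\alpha_1-\alpha_2$. Hence $\alpha_1\leqslant\sqrt{J_+}+b$. Since $\partial_ju\perp u$ and $\partial_jn\perp n$, we obtain
\begin{equation}\label{eq:BV}
J\geqslant-b^2/4,\qquad|\nabla(u\cdot n)|\leqslant|u\times n|\big(\sqrt{J_+}+b+C\big).
\end{equation}

We regard $L:=TS$ as a Hermitian line bundle, with $i=n\times\cdot$, real inner product $\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\nabla$. In the frame $(e_1,e_2)$, sections of its powers $L^j$ are complex functions. The operators
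\[
D:=\nabla_1+i\nabla_2,\qquad\bar D:=\nabla_1-i\nabla_2
\]
send sections of $L^j$ to sections of $L^{j+1}$ and $L^{j-1}$, respectively. The formal adjoint of $D$ is $-\bar D$. Let $q_+:=\partial_1n+i\partial_2n$, a section of $L^2$, and $q_-:=H$. The Codazzi equations read $\bar Dq_+=DH$, so
\begin{equation}\label{eq:q}
|q_\pm|=a_\pm,\qquad|\bar Dq_\pm|=|\nabla H|.
\end{equation}
To a map $u$ we associate the sections $w_\pm$ of $L^{\pm1}$ over $\{u\neq\mp n\}$ defined by
\[
u=\Pi(w_+):=\frac{2w_++(1-|w_+|^2)\,n}{1+|w_+|^2},\qquad w_-:=-1/w_+ .
\]
For $\sigma=\pm$ and $s=|w_\sigma|$ we have
\[
|u\times n|=\frac{2s}{1+s^2},\qquad|u-\sigma n|^2=\frac{4s^2}{1+s^2}.
\]
Finally, with $\Omega_j:=n\times\partial_jn$, we introduce the covariant Jacobian
\begin{equation}\label{eq:Jt}
\tilde J:=u\cdot\big((\partial_1u-\Omega_1\times u)\times(\partial_2u-\Omega_2\times u)\big).
\end{equation}
It satisfies $|\tilde J-J|\leqslant C(1+|\nabla u|)$.

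\begin{lemma}\label{lem:rep}
Let $\sigma=\pm$, $w=w_\sigma$ and $s=|w|$. On $\{u\neq-\sigma n\}$,
\begin{equation}\label{eq:rep}
b=\frac{|2Dw+q_\sigma+q_{-\sigma}w^2|}{1+s^2},\qquad
\tilde J=\frac{|\bar Dw|^2-|Dw|^2}{(1+s^2)^2},\qquad
\frac{2|\nabla w|}{1+s^2}\leqslant|\nabla u|+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=+$. On each fibre, $\Pi$ is conformal and orientation preserving, with factor $2/(1+s^2)$. Since $\partial_jn=\Omega_j\times n$ and $\partial_jw=\nabla_jw+\Omega_j\times w$, we have
\[
\partial_ju=d\Pi(\nabla_jw)+\Omega_j\times u .
\]
This gives the last two relations. Put $\alpha_j=\partial_jn$. Differentiating $w=(u-(u\cdot n)n)/(1+u\cdot n)$ in the direction $\Omega_j\times u$, with $n$ fixed, gives
\[
\tfrac12(1-s^2)\alpha_j+\langle\alpha_j,w\rangle w=\tfrac12(\alpha_j+\bar\alpha_jw^2).
\]
As $\alpha_1+i\alpha_2=q_+$ and $\bar\alpha_1+i\bar\alpha_2=H$, the first relation follows. The case $\sigma=-$ is obtained by substituting $w_+=-1/w_-$.
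\end{proof}

\section{Proof of the existence of minimizers (Theorem~\ref{thm:1})}\label{sec:exist}

We use three standard facts. Smooth maps are dense in $H^1(S,\St)$ \cite{SU}. The degree is integer valued and continuous on this space \cite{BC}. Weak solutions $u\in H^1(S,\St)$ of the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
u\times\big(-\Delta u+\kappa(u\cdot n)n\big)=0
\end{equation}
are smooth, by H\'elein's theorem with lower order terms \cite[Chapter~4]{Mo}. In particular, a minimizer in any given degree is a smooth solution of \eqref{eq:EL}.

Put $\Phi(u):=\Fk(u)-8\pi\deg u=B(u)+\kappa\int(u\cdot n)^2$, and let $I(d)$ be the infimum of $\Phi$ in degree $d$.

\begin{lemma}\label{lem:insert}
For every $\kappa\in\RR$ the function $I$ is nonincreasing. Moreover, $I(\deg u+1)<\Phi(u)$ for every smooth map $u$ that is not holomorphic.
\end{lemma}

\begin{proof}
Let $u$ be smooth and $x_0\in S$. Choose a conformal coordinate $z$ that is centred and isometric at $x_0$. Let $f$ be the expression of $u$ in a stereographic coordinate of $\St$ with $f(0)=0$. The density of $B$ in this chart is $16|\db f|^2/(1+|f|^2)^2$. On $\{|z|<r\}$ replace $f$ by
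\[
\tilde f=f+\rho\Big(\frac1z-\frac{\bar z}{r^2}\Big),
\]
where $\rho=r^2\db f(0)$ if $\db f(0)\neq0$, and $\rho=r^3$ otherwise. The boundary values are unchanged and $\tilde f$ has one simple pole. So the new map $\tilde u$ is Lipschitz, of degree $\deg u+1$. In the disc, $|\db\tilde f|\leqslant Cr$ and $|\tilde u-u|\leqslant Cr^2/|z|$. Therefore
\[
\Phi(\tilde u)=\Phi(u)-\pi r^2\,b(u)(x_0)^2+O(r^3).
\]
This proves the second assertion and, by density, the first.
\end{proof}

\noindent{\bf Finalizing the proof of Theorem~\ref{thm:1}.}
Let $u_j$ be a minimizing sequence of degree $d$. A subsequence converges weakly to a map $u$ of some degree $d'$. If $d'=d$, then $u$ is a minimizer, the energies converge, and the convergence is strong.

Otherwise, replacing $u_j$ by $-u_j$ and $d$ by $-d$ if necessary, we may assume $d'<d$. Lower semicontinuity and Lemma~\ref{lem:insert} give
\[
I(d')\leqslant\Phi(u)\leqslant I(d)\leqslant I(d'+1)\leqslant I(d').
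\]
Thus $u$ is a minimizer in degree $d'$, hence smooth, and $I(d'+1)=\Phi(u)$. By Lemma~\ref{lem:insert}, $u$ is holomorphic. It is therefore harmonic, and \eqref{eq:EL} reduces to $(u\cdot n)\,u\times n=0$. So $u\cdot n$ is identically $0$, $-1$ or $1$.
\begin{itemize}
\item If $u\cdot n\equiv0$, then $u$ is homotopic to both $n$ and $-n$, so $d'=0$. A holomorphic map of degree zero is constant, and no constant unit vector is everywhere tangent to $S$.
\item If $u=-n$, then $|H|=b(u)\equiv0$, which is impossible on a closed surface.
\item If $u=n$, then $k_1\equiv k_2$. So $S$ is a round sphere, $d'=1$ and $d\geqslant2$. Moreover $\kappa<0$, since otherwise composing $n$ with a nontrivial rotation would lower the energy.
\end{itemize}

Conversely, let $S$ be a round sphere, $\kappa<0$ and $d\geqslant2$. Then $I(d)\leqslant I(1)\leqslant\Phi(n)=\kappa|S|$. On the other hand $\Phi(u)\geqslant\kappa|S|$ for every $u$, with equality only for $u=n$. So the infimum is not attained, and $E_\lambda(d)=8\pi d$.\qed

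\section{A lower bound for the anisotropy energy}\label{sec:lower}

By \eqref{eq:rep}, a map close to $\sigma n$ can make $b$ smaller than $a_\sigma$ only if $2Dw$ cancels a part of $q_\sigma$. This requires poles of $w$, whose tails cost anisotropy energy. We measure this cost by a logarithmic cut-off in the target, so the poles never have to be located.

For a large parameter $t$, set
\[
\eps_0:=t^{-1/2}\log^2t,\qquad\eps_1:=1/\log t,\qquad\ell:=\log(\eps_1/\eps_0)=(\tfrac12+o(1))\log t .
\]
Given a smooth map $u$ and a sign $\sigma$, let $w=w_\sigma$, $s=|w|\in[0,\infty]$ and $R:=\{\eps_0<s<\eps_1\}$. Let $\phi$ equal $1$ on $\{s\leqslant\eps_0\}$, $\ell^{-1}\log(\eps_1/s)$ on $R$, and $0$ elsewhere. Put $\psi:=\phi-\frac1{2\ell}\mathbf 1_R$, so that $|\psi|\leqslant1$. For a smooth section $\eta$ of $L^{1+\sigma}$, define
\[
T:=2\int\psi\langle Dw,\eta\rangle+2\int\phi\langle w,\bar D\eta\rangle,\qquad
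X:=\int_{\{s<\eps_1\}}|Dw|^2,\qquad P_R:=\int_R|u\times n|^2 .
\]

\begin{lemma}\label{lem:key}
There is a constant $C$, depending only on $S$, such that
\begin{equation}\label{eq:key}
T^2\leqslant\frac{(1+\eps_1^2)^2}{2\ell}\,P_R\,\Big[\int|\eta|^2\tilde J+C\|\eta\|_{C^1}^2\,\eps_0^{-2}\Big(X+\sqrt{P(u)}\,\big(1+\|\nabla u\|_{L^2}\big)\Big)\Big].
\end{equation}
The expression in square brackets is nonnegative.
\end{lemma}

\begin{proof}
The section $\phi w$, extended by zero, is Lipschitz on $S$. From $2D\log s=Dw/w+\overline{\bar Dw}/\bar w$ we get
\[
D(\phi w)=\psi\,Dw-\frac{\mathbf 1_R}{2\ell}\,\frac w{\bar w}\,\overline{\bar Dw}.
\]
Testing with $\eta$ gives $|T|\leqslant\ell^{-1}\int_R|\eta||\bar Dw|$. Write $4j:=|\bar Dw|^2-|Dw|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
T^2\leqslant\frac{(1+\eps_1^2)^2P_R}{4\ell^2}\int_R\frac{|\eta|^2|\bar Dw|^2}{s^2},\qquad
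\int_R\frac{|\eta|^2|\bar Dw|^2}{s^2}\leqslant\frac{\|\eta\|_\infty^2X}{\eps_0^2}+4\int_R\frac{|\eta|^2j}{s^2}.
\end{equation}

To estimate the last integral, consider the one-form
\[
\vartheta:=\Theta\,\omega,\qquad\omega:=\frac{\langle iw,\nabla w\rangle}{s^2},\qquad\Theta:=1-\phi-\frac{s^2}{1+s^2}.
\]
Near $\{u=\pm n\}$ it equals $-\langle iw_\pm,\nabla w_\pm\rangle/(1+|w_\pm|^2)$, so it is Lipschitz on $S$. We identify two-forms with their densities. Then $d\omega=-\sigma K$ and $d\log s\wedge\omega=j/s^2$, whence
\[
d\vartheta=\frac{\mathbf 1_R}\ell\,\frac j{s^2}-\frac{\tilde J}2-\sigma K\Theta .
\]
Considering separately $s\leqslant\eps_0$, $\eps_0<s\leqslant1$ and $s>1$, we see that $|\Theta|\leqslant C\eps_0^{-2}|u\times n|^2$. By \eqref{eq:rep}, $|u\times n||\omega|\leqslant|\nabla u|+C$. Thus
\[
|\vartheta|+|\Theta|\leqslant C\eps_0^{-2}|u\times n|\,(1+|\nabla u|).
\]
Stokes' theorem, applied to $|\eta|^2\vartheta$, now yields
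\[
4\int_R\frac{|\eta|^2j}{s^2}\leqslant2\ell\Big[\int|\eta|^2\tilde J+C\|\eta\|_{C^1}^2\eps_0^{-2}\sqrt{P(u)}\,\big(1+\|\nabla u\|_{L^2}\big)\Big].
\]
Inserting this into \eqref{eq:CS} proves both assertions.
\end{proof}

\begin{proposition}\label{prop:lower}
Consider a sequence of smooth maps $u$ of degree $d\to+\infty$ with $B(u)\leqslant C$ and $P(u)\leqslant C\log d/d$. Pass to a subsequence along which
\[
\frac{4\pi d}{\log d}P(u)\to p,\qquad b(u)\wto\bar b,\quad u\cdot n\wto\bar\sigma\quad\text{in }L^2,\qquad\frac{J(u)}{4\pi d}\wto\nu .
\]
Put $\bar a:=\frac{1+\bar\sigma}2a_++\frac{1-\bar\sigma}2a_-$. Then $\nu$ is a probability measure, and every continuous $g\geqslant0$ satisfies
\begin{equation}\label{eq:dual}
\Big(\int g\,(\bar a-\bar b)_+\Big)^2\leqslant p\int g^2\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:BV}, the negative part of $J$ is bounded in $L^1$. So the subsequence exists and $\nu$ is a probability measure. Also $\|\nabla u\|_{L^2}^2\leqslant Cd$, and hence $\|\tilde J-J_+\|_{L^1}=o(d)$.

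We apply Lemma~\ref{lem:key} with $t=d$ for both signs, which we indicate by subscripts. We first separate the two phases, so that no charge is counted twice. Let $h_\pm:=(1\pm u\cdot n)/2$. By \eqref{eq:BV}, $\|\nabla h_\pm\|_{L^1}\leqslant C\sqrt{\log d}$. Let $\chi_\pm$ be the averages of $h_\pm$ against a smooth nonnegative kernel of unit mass at scale $1/\log d$. Then
\[
\chi_\pm\geqslant0,\qquad\chi_++\chi_-=1,\qquad|\nabla\chi_\pm|\leqslant C\log d,\qquad\|\chi_\pm-h_\pm\|_{L^1}\to0 .
\]
Outside a set of area at most $C\eps_0^{-2}P(u)\to0$, one of $|w_+|,|w_-|$ is at most $\eps_0$. Consequently $\psi_\pm\chi_\pm-h_\pm\to0$ in $L^1$.

Let $g\geqslant0$ be smooth, let $\xi_\pm$ be smooth sections of $L^{1\pm1}$ with $|\xi_\pm|\leqslant1$, and take $\eta_\pm:=g\chi_\pm\xi_\pm$. On $\{|w_\pm|<\eps_1\}$, Lemma~\ref{lem:rep} gives
\[
|2Dw_\pm+q_\pm|\leqslant(1+\eps_1^2)\,b+C\eps_1^2 .
\]
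In particular $X_\pm\leqslant C$. The second integral in $T_\pm$ is $O(\sqrt{P(u)}\log d)=o(1)$. Therefore
\[
-T_+-T_-\geqslant\sum_\pm\int g\,\frac{1\pm\bar\sigma}2\langle q_\pm,\xi_\pm\rangle-\int g\,\bar b+o(1).
\]

On the other hand, the error term in the brackets of \eqref{eq:key} is $O(d\log^{-3/2}d)$. The sets $R_+$ and $R_-$ are disjoint, and $|\eta_+|^2+|\eta_-|^2\leqslant g^2$. Hence \eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
(|T_+|+|T_-|)^2\leqslant\frac{1+o(1)}{\log d}\,P(u)\Big(\int g^2J_++o(d)\Big)\to p\int g^2d\nu .
\]
Taking the supremum over $\xi_\pm$, we find $\int g(\bar a-\bar b)\leqslant(p\int g^2d\nu)^{1/2}$. This extends to all bounded Borel $g\geqslant0$, by approximation in $L^2$ with respect to the sum of the area measure and $\nu$. Replacing $g$ by $g\mathbf 1_{\{\bar a>\bar b\}}$ gives \eqref{eq:dual}.
\end{proof}

\begin{remark}\label{rem:nu}
Suppose that two probability measures satisfy $(\int g\,d\nu_0)^2\leqslant\int g^2d\nu$ for all continuous $g\geqslant0$. Then $\nu=\nu_0$. Indeed, equality holds at $g=1$, and it suffices to take the first variation there.
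\end{remark}

\section{Approximation by holomorphic maps}\label{sec:upper}

We first approximate a smooth map on a small set by discretizing its Cauchy integral, as in the proof of Runge's theorem.

\begin{lemma}\label{lem:local}
Let $f:S\to\St$ be smooth and $\delta>0$. There is $r>0$ with the following property. For every compact set $V\subset S$ of positive area and diameter less than $r$, there are holomorphic maps $F_N:S\to\St$ with $\deg F_N\leqslant N$ such that
\[
\limsup_{N\to\infty}\frac{4\pi N}{\log N}\int_V|F_N-f|^2\leqslant\Big(\int_V\big(b(f)+\delta\big)\Big)^2,\qquad\int_V|F_N-f|^4=O(1/N).
\]
\end{lemma}

\begin{proof}
By compactness it suffices to treat the sets $V$ contained in a small neighbourhood of a given point $x_0$. Take a conformal coordinate $z$ on a small disc $U$, centred and isometric at $x_0$. Let $\hat f$ be the expression of $f$ in a stereographic coordinate, bounded on $U$ and with $\hat f(0)=0$. Fix $\chi,\chi_1\in C_c^\infty(U)$ with $\chi=1$ near $x_0$ and $\chi_1=1$ near the support of $\chi$. Set $\mu:=\db(\chi\hat f)$, so that $\chi\hat f=\frac1{\pi z}*\mu$.

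Write $|V|_0$ for area in the coordinate $z$. Since $4|\mu(0)|=b(f)(x_0)$, for every $V$ close enough to $x_0$ there is a number $c>\max_V|\mu|$ such that
\begin{equation}\label{eq:slack}
4c\,|V|_0<\int_V\big(b(f)+\delta\big).
\end{equation}

\emph{Discretization.} Fix a large integer $k$ and let $h\to0$. Tile the plane by squares of side $kh$, and subdivide those that meet $V$ into squares of side $h$. Let $Q_j$ be those of the resulting squares that meet the support of $\mu$. Their number is at most $h^{-2}(|V|_0+Ck^{-2}+o(1))$, with $C$ independent of $k$. At most $h^{-2}(|V|_0+o(1))$ of them have side $h$.

Let $U_j$ be the disc inscribed in $Q_j$, with centre $z_j$ and radius $r_j$. Put
\[
c_j:=\int_{Q_j}\mu,\qquad G:=\sum_j\frac{c_j}{\pi(z-z_j)},\qquad\mu_h:=\sum_j\frac{c_j}{\pi r_j^2}\mathbf 1_{U_j}.
\]
Then
\begin{equation}\label{eq:G}
G-\chi\hat f=\sum_j\frac{c_j}\pi\Big(\frac1{z-z_j}-\frac{\overline{z-z_j}}{r_j^2}\Big)\mathbf 1_{U_j}+\frac1{\pi z}*(\mu_h-\mu).
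\end{equation}
The function $\mu_h-\mu$ is bounded and has mean zero on each $Q_j$. By the Poincar\'e inequality on squares, its $\dot H^{-1}$ norm is $O(h)$. By Plancherel's theorem, the last term in \eqref{eq:G} is therefore $O(h)$ in $L^2$. In particular $\|G\,\db\chi_1\|_{L^2}=O(h)$.

\emph{Extension to $S$.} Fix $x_\infty\notin\overline U$. The line bundle of the divisor $2\gen\,x_\infty$ has degree greater than $2\gen-2$. So its $\db$ operator is onto \cite[\S17]{Fo} and, by ellipticity, has a bounded right inverse in $L^2$. We can thus solve $\db\varphi=G\,\db\chi_1$ with $\|\varphi\|_{L^2(U)}=O(h)$, where $\varphi$ is smooth except for a pole of order at most $2\gen$ at $x_\infty$. The meromorphic function $\chi_1G-\varphi$ defines a holomorphic map $F:S\to\St$. After enlarging $C$, its degree is at most $h^{-2}(|V|_0+Ck^{-2})$ for small $h$. Given a large $N$, we choose $h$ so that this number equals $N$.

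\emph{Error estimate.} The inverse stereographic projection is $2$-Lipschitz, and $\St$ has diameter $2$. So \eqref{eq:G} gives $|F-f|\leqslant A+A'$ on $V$, where $0\leqslant A'\leqslant2$, $\|A'\|_{L^2}=O(h)$, and
\[
A:=\sum_{Q_j\text{ of side }h}\min\Big(2,\frac{2ch^2}{\pi|z-z_j|}\Big)\mathbf 1_{U_j}.
\]
Integrating in the coordinate $z$, we find $\int A^4=O(h^2)$ and
\[
\int A^2\leqslant(1+o(1))\,\frac8\pi\,c^2\,|V|_0\,h^2\log\frac1h .
\]
Since $\log N=(2+o(1))\log(1/h)$, the upper limit in the statement is at most $16c^2|V|_0(|V|_0+Ck^{-2})$ times the maximum on $V$ of the area factor of the chart. This factor tends to $1$ as the neighbourhood of $x_0$ shrinks. Meanwhile $c$ can be chosen so that the ratio of the two sides of \eqref{eq:slack} stays bounded away from $1$. Taking $k$ large concludes the proof.
\end{proof}

Next we glue holomorphic maps along curves, with an error free of logarithms. Let $\zeta_1,\dots,\zeta_l$ be nonconstant meromorphic functions on $S$, where $\zeta_i$ has no critical point on $\{|\zeta_i|=1\}$. Prescribing the sign of each $|\zeta_i|-1$ divides $S$, up to a null set, into open cells $V_\alpha$ with null boundaries. We call such a partition \emph{admissible}.

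There are admissible partitions with cells of arbitrarily small diameter. Indeed, for $x\neq y$ there is a meromorphic $\zeta$ with $\zeta(x)=0$ and $\zeta(y)=\infty$. A generic multiple of it has no critical value on the unit circle. By compactness, finitely many such functions separate all pairs of points at distance at least $r$.

\begin{lemma}\label{lem:glue}
For each admissible partition there is a constant $C$ with the following property. Given holomorphic maps $F_\alpha:S\to\St$ and an integer $k\geqslant1$, there is a holomorphic map $F:S\to\St$ with
\[
\deg F\leqslant\sum_\alpha\deg F_\alpha+Ck,\qquad\sum_\alpha\int_{V_\alpha}|F-F_\alpha|^2\leqslant\frac Ck .
\]
\end{lemma}

\begin{proof}
We assign constant maps to the empty cells. By induction on $l$, it suffices to consider one function $\zeta$, with cells $V_0=\{|\zeta|<1\}$ and $V_1=\{|\zeta|>1\}$. Let $f_0,f_1$ be the expressions of $F_0,F_1$ in a stereographic coordinate chosen by a uniformly random rotation. Define $F$ in the same coordinate by
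\[
(1-\gamma)f_0+\gamma f_1,\qquad\gamma:=\frac{\zeta^k}{1+\zeta^k}.
\]
Counting poles gives $\deg F\leqslant\deg F_0+\deg F_1+k\deg\zeta$. Moreover
\[
|F-F_0|^2\leqslant4\min\big(1,|\gamma|(|f_0|+|f_1|)\big).
\]
The modulus of a stereographic coordinate is integrable on $\St$. So the expectation of $|f_i(x)|$ is a finite universal constant. Distinguishing the cases $|\zeta|^k\leqslant\frac12$ and $|\zeta|^k>\frac12$, we see that the expectation of $|F-F_0|^2$ is at most $C|\zeta|^k$ on $V_0$. Likewise, that of $|F-F_1|^2$ is at most $C|\zeta|^{-k}$ on $V_1$. As $1$ is a regular value of $|\zeta|$, both bounds have integral $O(1/k)$. Hence some rotation gives the required estimate.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\sigma_0:S\to\{\pm1\}$ be measurable, let $\varrho:S\to(0,\infty)$ be smooth, and put $m:=\varrho^{\sigma_0}a_{\sigma_0}$. There are smooth maps $u_d$ with $\deg u_d\leqslant d$ such that
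\[
\limsup_{d\to\infty}B(u_d)\leqslant\int(a_{\sigma_0}-m)^2,\qquad
\limsup_{d\to\infty}\frac{4\pi d}{\log d}P(u_d)\leqslant\Big(\int m\Big)^2 .
\]
If $\varrho\equiv1$, the maps $u_d$ can be taken holomorphic.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$. Take an admissible partition so fine that Lemma~\ref{lem:local} applies to $f=\pm n$ on the closure of every nonempty cell. Let $\sigma$ be a function equal to a constant sign $\sigma_\alpha$ on each $V_\alpha$. Set
\[
M_\alpha:=\Big(\sup_{V_\alpha}\varrho^{\sigma_\alpha}\Big)\int_{V_\alpha}(a_{\sigma_\alpha}+\delta),\qquad M:=\sum_\alpha M_\alpha .
\]
Approximate $\sigma_\alpha n$ on $\overline{V_\alpha}$ by Lemma~\ref{lem:local}, with $N=\lfloor(1-\delta)dM_\alpha/M\rfloor$. Glue these maps by Lemma~\ref{lem:glue}, with $k=\lfloor\delta d/C\rfloor$. We obtain a holomorphic map $F$ of degree at most $d$ such that
\[
\limsup_{d\to\infty}\frac{4\pi d}{\log d}\int\varrho^{2\sigma}|F-\sigma n|^2\leqslant\frac{M^2}{1-\delta},\qquad\int|F-\sigma n|^4=O(1/d).
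\]

Define $u$ by $w_\pm(u):=\varrho^{\pm1}w_\pm(F)$. This map is smooth and homotopic to $F$, and
\[
|u\times n|^2\leqslant\varrho^{2\sigma}|F-\sigma n|^2+C|F-\sigma n|^4 .
\]
Since $F$ is holomorphic, $w=w_+(F)$ solves $2Dw+q_++q_-w^2=0$. So \eqref{eq:rep} gives
\[
b(u)=\frac{|2wD\varrho+(1-\varrho)q_++(\varrho^2-\varrho)q_-w^2|}{1+\varrho^2|w|^2}.
\]
The right-hand side is a fixed continuous function of $(x,F(x))\in S\times\St$, equal to $|1-\varrho^{\pm1}|a_\pm$ when $F=\pm n$. Therefore $B(u)\to\int(1-\varrho^\sigma)^2a_\sigma^2$.

Finally, let $\delta$ and the diameters of the cells tend to zero, choosing the signs so that $\sigma\to\sigma_0$ in measure. Then $M\to\int m$, and a diagonal argument completes the proof.
\end{proof}

\section{Proof of the large degree asymptotics (Theorems~\ref{thm:2} and~\ref{thm:3})}\label{sec:large}

By Lemma~\ref{lem:insert}, every map $u$ of degree at most $d$ satisfies $e_\lambda(d)\leqslant B(u)+\lambda P(u)$.

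\smallskip
\noindent{\bf Proof of Theorem~\ref{thm:2}.}
Put $m:=(a-\tau)_+$, $M:=\int m>0$, $c:=a-m=\min(a,\tau)$ and $\Lambda_d:=\lambda\log d/(4\pi d)$. Then $\tau=\Lambda M$ and $\tau m=cm$, so
\begin{equation}\label{eq:value}
\int c^2+\Lambda M^2=\int ca .
\end{equation}

\emph{Upper bound.} Let $\sigma_0=1$ on $\{K\geqslant0\}$ and $\sigma_0=-1$ elsewhere, so that $a_{\sigma_0}=a$. If $\Lambda=0$, Proposition~\ref{prop:upper} with $\varrho\equiv1$ gives $e_\lambda(d)\leqslant(1+o(1))\Lambda_dM^2$. If $\Lambda>0$, we choose smooth positive functions $\varrho$ with $\varrho^{\sigma_0}a\to m$ in $L^2$. Then Proposition~\ref{prop:upper} and \eqref{eq:value} give $\limsup e_\lambda(d)\leqslant\int ca$.

\emph{Lower bound.} By the upper bound, Proposition~\ref{prop:lower} applies to any subsequence of minimizers. Put $\bar m:=(\bar a-\bar b)_+$ and $\bar M:=\int\bar m$. We have $\bar a\geqslant a$, and \eqref{eq:dual} gives $p\geqslant\bar M^2$. We claim that the upper bound is attained in the limit, and that
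\begin{equation}\label{eq:claim}
\bar a=a,\qquad\bar m=m,\qquad p=M^2 .
\end{equation}

If $\Lambda=0$, then $B(u)\to0$, so $\bar b=0$ and $\bar m=\bar a$. The claim follows from
\[
M^2\geqslant\limsup\frac{e_\lambda(d)}{\Lambda_d}\geqslant\liminf\frac{e_\lambda(d)}{\Lambda_d}\geqslant p\geqslant\Big(\int\bar a\Big)^2\geqslant M^2 .
\]

If $\Lambda>0$, then $\liminf e_\lambda(d)\geqslant\int\bar b^2+\Lambda p$. We expand $\bar b^2$ around $c$ and $\bar M^2$ around $M$. Using $\bar b\geqslant\bar a-\bar m$ and \eqref{eq:value}, we find
\[
\int\bar b^2+\Lambda p-\int ca\geqslant\int\Big[(\bar b-c)^2+2c(\bar a-a)+2(\tau-c)\bar m\Big]+\Lambda(\bar M-M)^2+\Lambda(p-\bar M^2).
\]
All terms on the right are nonnegative, so by the upper bound they all vanish. Hence $e_\lambda(d)\to\int ca$, $p=M^2$, $\bar b=c$, and $\bar a=a$ on $\{a>0\}$. On $\{a=0\}$ we get $\bar m=\bar b=0$, so $\bar a=0$ there too. This proves \eqref{eq:claim}.

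Since $a_-^2-a_+^2=4K$, the identity $\bar a=a$ forces $\bar\sigma=\sign K$ on $\{K\neq0\}$. As $|u\mp n|^2=2(1\mp u\cdot n)$, the map $u$ converges strongly to $\sign(K)n$ on this set. By \eqref{eq:dual}, \eqref{eq:claim} and Remark~\ref{rem:nu}, the measure $\nu$ has density $m/M$. None of these limits depends on the subsequence.\qed

\smallskip
\noindent{\bf Proof of Theorem~\ref{thm:3}.}
Note that $k_1^2+k_2^2-2\sigma K=a_\sigma^2$.

\emph{Upper bound.} We show that $\limsup e_\lambda(d)\leqslant\mathcal G_\beta(\sigma)$ for every $\sigma$. For constant $\sigma$, take $u=\sigma n$. Otherwise, by the standard approximation of sets of finite perimeter, we may assume that $\Gamma_\sigma$ is a finite union of disjoint smooth closed curves.

Near each curve take positively oriented coordinates $(y,\theta)$, valid for $|y|<3r$. Here $y$ is the signed distance, positive where $\sigma=-1$, and $\theta$ is the arclength of the nearest point of the curve. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,r]$ and to $0$ on $[2r,\infty)$. Define $u$ in these strips by
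\[
w_+=\frac{\chi(-y)}{\chi(y)}\,e^{k(y+i\theta)}\,\nabla y,\qquad k=(1-\delta)\frac{2\pi d}{\Per(\sigma)}+O(1),
\]
and put $u=\sigma n$ elsewhere. The term $O(1)$ is chosen on each curve so that $e^{ik\theta}$ is single valued. The map $u$ is smooth.

Where $|y|\geqslant r$, it is exponentially close to $\sigma n$ in $C^1$. Where $|y|<r$ we have $D(y+i\theta)=O(y)$, and hence
\[
\frac{|Dw_+|}{1+|w_+|^2}\leqslant C(1+k|y|)e^{-k|y|}.
\]
By \eqref{eq:rep} and dominated convergence, $B(u)\to\int a_\sigma^2$. In the same region $|u\times n|=\sech(ky)$ and $\tilde J=k^2\sech^2(ky)\,(1+O(|y|+1/k))$. It follows that
\[
\deg u=(1-\delta+o(1))\,d,\qquad\lambda P(u)\to\frac{\Per(\sigma)^2}{(1-\delta)\pi\beta}.
\]
Letting $\delta\to0$ gives the upper bound.

\emph{Lower bound.} Minimizers therefore satisfy $B(u)\leqslant C$ and $P(u)\leqslant C/d$. By \eqref{eq:BV}, $u\cdot n$ is bounded in $BV$. Along a subsequence, $u\to\sigma n$ in $L^2$ for some $\sigma\in BV(S,\{\pm1\})$, and $\lambda P(u)\to p'$. Proposition~\ref{prop:lower} applies with $p=0$, and gives $\bar b\geqslant a_\sigma$. For continuous $g\geqslant0$, \eqref{eq:BV} also yields
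\[
2\int_{\Gamma_\sigma}g\leqslant\liminf\int g\,|\nabla(u\cdot n)|\leqslant\lim\Big(P(u)\int g^2J_+\Big)^{1/2}=\Big(4\pi\beta p'\int g^2d\nu\Big)^{1/2}.
\]
Taking $g=1$, we get $\liminf e_\lambda(d)\geqslant\int a_\sigma^2+p'\geqslant\mathcal G_\beta(\sigma)$. By the upper bound, $\sigma$ minimizes $\mathcal G_\beta$ and $\pi\beta p'=\Per(\sigma)^2$. If $\sigma$ is not constant, Remark~\ref{rem:nu} identifies $\nu$.\qed

\section{Proof of the expansion at fixed degree (Theorem~\ref{thm:4})}\label{sec:fixed}

If $S$ is a round sphere and $|d|\geqslant2$, then $a_*=0$, and \eqref{eq:fixed} follows from $E_\lambda(d)=8\pi|d|$. In all other cases minimizers exist and $a_*>0$. Put
\[
\Delta:=E_\lambda(d)-\int(k_1^2+k_2^2)-8\pi N .
\]
By the Gauss--Bonnet theorem, $\int a_\sigma^2=\int(k_1^2+k_2^2)-8\pi\sigma(1-\gen)$. Hence, for $\sigma\in\Sigma$,
\begin{equation}\label{eq:Delta}
\Delta=e_\lambda\big(\sigma(1-\gen)+N\big)-\int a_\sigma^2\leqslant0 ,
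\end{equation}
where the inequality follows from Lemma~\ref{lem:insert}.

\emph{Upper bound.} Fix $\sigma\in\Sigma$ and distinct points $x_1,\dots,x_N$ at which $a_\sigma>0$. Near $x_j$ take a conformal coordinate $z$, centred and isometric at $x_j$. Let $v$ be its first coordinate vector field. Then $v^\sigma$ is a section of $L^\sigma$ with $D(v^\sigma)=0$. With $r=\lambda^{-1/2}$, and in the frame $e_1=v/|v|$, set
\[
W_j:=\frac{q_\sigma(x_j)}{\lambda\log\lambda}\Big(\frac1z-\frac{\bar z}{r^2}\Big)\mathbf 1_{\{|z|<r\}}\,v^\sigma,\qquad W_0:=\frac{\bar Dq_\sigma}{2\lambda}.
\]
Define $u$ by $w_\sigma=w:=\sum_{j=0}^NW_j$. This is a Lipschitz map, and each pole adds one to the degree of $\sigma n$.

In the $j$-th disc, away from the pole, $DW_j=-(2+o(1))q_\sigma(x_j)/\log\lambda$. In particular $Dw$ is bounded. Write $Q:=\sum_ja_\sigma(x_j)^2$. Direct integration, together with \eqref{eq:q}, gives
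\begin{gather*}
\int|Dw|^2=O\Big(\frac1{\lambda\log^2\lambda}\Big),\qquad
4\int\langle Dw,q_\sigma\rangle=-\frac2\lambda\int|\nabla H|^2-\frac{8\pi Q+o(1)}{\lambda\log\lambda},\\
4\lambda\int\min(1,|w|^2)\leqslant\frac1\lambda\int|\nabla H|^2+\frac{4\pi Q+o(1)}{\lambda\log\lambda}.
\end{gather*}
In the last line, the mixed terms $\lambda\int|W_0||W_j|$ are $O(\lambda^{-3/2})$. By \eqref{eq:rep},
\[
b^2+\lambda|u\times n|^2\leqslant|2Dw+q_\sigma|^2+(4\lambda+C)\min(1,|w|^2).
\]
Thus $\Delta\leqslant-\lambda^{-1}\int|\nabla H|^2-(4\pi Q+o(1))/(\lambda\log\lambda)$. The sign and the points can be chosen so that $Q$ is arbitrarily close to $Na_*^2$.

\emph{Compactness.} By \eqref{eq:Delta}, minimizers are bounded in $H^1$ and $P(u)\to0$. An $H^1$ function on $S$ with values $\pm1$ is constant. So, along a subsequence, $u\wto\sigma n$ for some sign $\sigma$. Replacing $u$ by $-u$ if necessary, we may assume that $N':=\deg u-\sigma(1-\gen)\geqslant0$. Then $N'\geqslant N$, and
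\[
0\geqslant\Delta=8\pi(N'-N)+B(u)-\int a_\sigma^2+\lambda P(u).
\]
By lower semicontinuity, $N'=N$, so that $\sigma\in\Sigma$, and $B(u)\to\int a_\sigma^2$. Hence $\partial_1u+u\times\partial_2u$ converges strongly in $L^2$, and
\[
J(u)-\sigma K=\tfrac12\big(|\nabla u|^2-|\nabla n|^2\big)+o(1)\quad\text{in }L^1 .
\]
Along a further subsequence, this converges to a nonnegative measure of mass $4\pi N$, which we write as $4\pi N\nu$. By \eqref{eq:Jt}, $\tilde J-J$ is affine in $\nabla u$, so it converges weakly to its value $-\sigma K$ at $\sigma n$. Therefore $\tilde J\wto4\pi N\nu$.

The mean of $u\cdot n$ tends to $\sigma$. By the Sobolev--Poincar\'e inequality and \eqref{eq:BV}, the set $\{\sigma u\cdot n<0\}$ has area at most $C\|\nabla(u\cdot n)\|_{L^1}^2\leqslant CP(u)$. Outside this set $|u-\sigma n|^2\leqslant2|u\times n|^2$. Writing $P=P(u)$, we conclude that
\begin{equation}\label{eq:L2}
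\int|u-\sigma n|^2\leqslant CP .
\end{equation}

\emph{Lower bound.} We use the notation of Lemma~\ref{lem:key}, with $t=\lambda$ and $\eta=q_\sigma$. We claim that
\begin{equation}\label{eq:point}
b^2\geqslant a_\sigma^2+\mathbf 1_{\{s<\eps_1\}}|Dw|^2+4\psi\langle Dw,q_\sigma\rangle-C\eps_0^{-2}|u-\sigma n|^2 .
\end{equation}
On $\{s\geqslant\eps_1\}$ the right-hand side is negative. On $\{s<\eps_1\}$ write $b=|Z+Y|$, where
\[
Z=\frac{2Dw}{1+s^2},\qquad Y=\frac{q_\sigma+q_{-\sigma}w^2}{1+s^2}.
\]
Then $|Y|^2\geqslant a_\sigma^2-Cs^2$ and $|Y-\psi(1+s^2)q_\sigma|\leqslant Cs/\eps_0$. Young's inequality gives
\[
2\langle Z,Y\rangle\geqslant4\psi\langle Dw,q_\sigma\rangle-\tfrac12|Z|^2-Cs^2/\eps_0^2 .
\]
Since $\frac12|Z|^2\geqslant|Dw|^2$ on this set, \eqref{eq:point} follows.

We integrate \eqref{eq:point} and use \eqref{eq:q}, \eqref{eq:L2}, the definition of $T$, and the bound $s\leqslant s^2/\eps_0$ on $R$. With $\lambda':=\lambda-C\eps_0^{-2}=\lambda(1-C\log^{-4}\lambda)$, we obtain
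\begin{equation}\label{eq:master}
0\geqslant\Delta\geqslant X-2|T|+\lambda'P-2(1+\eps_0^2)\int_{\{s\leqslant\eps_0\}}|u\times n||\nabla H| .
\end{equation}
Lemma~\ref{lem:key} gives $T^2\leqslant CP\big(1+\eps_0^{-2}(X+\sqrt P)\big)$. By Young's inequality,
\[
2|T|\leqslant C\sqrt P+\tfrac12X+C\eps_0^{-2}P .
\]
So \eqref{eq:master} implies $X+\lambda P\leqslant C\sqrt P$, and hence $X+\sqrt P\leqslant C/\lambda$. The error term in the brackets of \eqref{eq:key} is therefore $O(\log^{-4}\lambda)$, and
\[
T^2\leqslant\frac{P_R}{\log\lambda}\Big(4\pi N\int a_\sigma^2\,d\nu+o(1)\Big).
\]
We insert this in \eqref{eq:master} and complete the squares, separately on $\{s\leqslant\eps_0\}$ and on $R$. The result is
\[
\Delta\geqslant-\frac1\lambda\int|\nabla H|^2-\frac{4\pi N\int a_\sigma^2\,d\nu+o(1)}{\lambda\log\lambda}.
\]
Since $a_\sigma\leqslant a_*$, comparison with the upper bound proves \eqref{eq:fixed} and shows that $a_\sigma=a_*$ holds $\nu$-almost everywhere.\qed

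\end{document}
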